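# Generalized 4-cycles: the optimal threshold in large uniformity, and single forbidden cycles

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

For positive integers $a,b$, let $C(a,b)$ be the $(a+b)$-graph with edges $A\cup B$, $A\cup B'$, $A'\cup B$, $A'\cup B'$, where $A,A',B,B'$ are pairwise disjoint, $|A|=|A'|=a$ and $|B|=|B'|=b$. These are the *generalized 4-cycles*. Call an $r$-graph *free* if it contains none of them. Equivalently, its disjoint pairs of edges have distinct unions.

Erdős [3] asked for the maximum size $f_r(n)$ of a free $r$-graph on $n$ vertices. We write $X+x$ and $X-x$ for adding and removing a vertex. Two constructions are relevant.

* **(C1)** All $r$-sets containing a vertex $w$, together with a maximum matching avoiding $w$.
* **(C2)** For $r\mid n$, fix an $(r-1)$-set $T$ and distinct vertices $w,x\notin T$. Take all $r$-sets containing $w$ except $T+w$, a perfect matching of $[n]\setminus(T+w)$, and the edge $T+x$.

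**Previous results.** Füredi [5] proved that $f_r(n)<\frac72\binom n{r-1}$ for $r\ge3$ and $n\ge 2r$. He conjectured that, for fixed $r\ge4$ and large $n$,
$$f_r(n)=\binom{n-1}{r-1}+\Big\lfloor\frac{n-1}r\Big\rfloor. \tag{$*$}$$
The upper bound was improved by Mubayi and Verstraëte [8] and by Pikhurko and Verstraëte [9].

Huang, Ma and Yang [7] proved $(*)$ for $r\ge4$ and $n\ge n_0(r)$, with an unspecified threshold $n_0(r)$. They showed that (C1) and (C2) are the only extremal examples in that range. Zhang [10] then proved $f_3(n)\le\binom n2$ for all $n$.

**New results.** First, for large $r$ we replace $n_0(r)$ by the best possible threshold.

**Theorem 1.** There is an absolute constant $r_0$ such that $(*)$ holds for all $r\ge r_0$ and **all $n\ge2r$**. For $r\ge r_0$ and $n\ge2r+1$, the only extremal $r$-graphs are (C1) and (C2).

Both thresholds are optimal. For $n=2r-1$ the complete $r$-graph is free. For $n=2r$, a family is free exactly when it contains at most one complementary pair. This proves $(*)$ for $n=2r$ and gives many other extremal families.

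Using [7] for $4\le r<r_0$, we obtain the following.

**Corollary 2.** Formula $(*)$ holds for all but finitely many pairs $(n,r)$ with $r\ge4$ and $n\ge2r$.

Second, Huang, Ma and Yang [7, Section 7] ask whether forbidding a single generalized 4-cycle gives the same asymptotic, or even exact, extremal number as forbidding them all. We answer the asymptotic question for every cycle except $C(a,a)$. This covers every cycle of odd uniformity. We also answer the exact question completely.

**Theorem 3.** For fixed $a\ne b$ and $r=a+b$,
$$\operatorname{ex}(n,C(a,b))=(1+o(1))\binom n{r-1}.$$

The case $r=3$ is Zhang's theorem. We prove all other cases.

**Proposition 4.** Fix $r\ge4$. For large $n$, every proper subfamily of the $r$-uniform generalized 4-cycles has Turán number larger than the right side of $(*)$.

*Proof.* Suppose $C(c,r-c)$ is not forbidden. To the full star at $w$, add a sunflower avoiding $w$, with kernel size $c$ and $\lfloor(n-1-c)/(r-c)\rfloor$ edges. The sunflower is intersecting, so any generalized 4-cycle uses $w$. Its two edges avoiding $w$ meet in $c$ vertices, so it is $C(c,r-c)$. ∎

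We do not compute $r_0$, and the asymptotics for $C(a,a)$ remain open.

**Sources of ideas.** Comparing edges outside a star with sets that lie in many missing star edges comes from [7]. Averaging over disjoint blocks is standard here; see [6, 7, 9]. Covering all dense sets by a small vertex set appears in [6]. Charging by reciprocal degrees, with transfers, is used for triple systems in [10]. The proofs of Theorem 1, and of Theorem 3 for $r\ge4$, use no result of [7] or [10].

### Tools

**(EKR)** [4] For $n\ge2k$, an intersecting $k$-graph on $n$ vertices has at most $\binom{n-1}{k-1}$ edges.

**(F)** [5] For $r\ge3$ and all $u$, we have $f_r(u)\le\frac72\binom u{r-1}$. This is trivial for $u<2r$.

**(E)** [2] For fixed $k$ and $c>0$ and large $n$, every $n$-vertex $k$-graph with at least $cn^k$ edges contains a complete $k$-partite $k$-graph with parts of size two.

**(I)** An intersecting $k$-graph with no common vertex has a list of at most $k^2$ pairs such that every edge contains one of them. To see this, fix an edge $e$, choose for each $x\in e$ an edge $e_x\not\ni x$, and list the pairs $xy$ with $x\in e$ and $y\in e_x$.

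Das and Tran [1, Theorem 1.2 with $\ell=1$] proved the following for an absolute constant $C>1$. Let $n>2k\ge4$. Suppose $\mathcal A\subseteq\binom{[n]}k$ has size $(1-\alpha)\binom{n-1}{k-1}$ and at most $\beta\binom{n-1}{k-1}\binom{n-k-1}{k-1}$ disjoint pairs, where $\max(2|\alpha|,|\beta|)\le\frac{n-2k}{(20C)^2n}$. Then $\mathcal A$ differs from a full star in at most $C(\alpha+2\beta)\frac n{n-2k}\binom{n-1}{k-1}$ sets. We use this consequence, with $C_0=800C^2$.

**(DT)** Let $n>2k\ge4$ and $\gamma\ge0$. Suppose $|\mathcal A|\ge(1-\gamma)\binom{n-1}{k-1}$ and $\mathcal A$ has at most $\gamma\binom{n-1}{k-1}\binom{n-k-1}{k-1}$ disjoint pairs. Then some vertex has degree at least $\big(1-C_0\gamma\frac n{n-2k}\big)\binom{n-1}{k-1}$.

To deduce it, pass to a subfamily with $0\le\alpha\le\gamma$. If $\gamma$ violates the smallness condition, the conclusion is trivial.

## 2. Theorem 1: reduction to linear families

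We first check that both constructions are free. Their edges avoiding $w$ include at most one intersecting pair, so a generalized 4-cycle must use $w$. Its two edges avoiding $w$ then intersect. This is impossible in (C1), and in (C2) it forces the absent edge $T+w$.

In Sections 2–4, $r$ is large, $n>2r$, and $\mathcal F\subseteq\binom{[n]}r$ is free with at least as many edges as the right side of $(*)$. **In these sections, asymptotic notation refers to $r\to\infty$, uniformly in $n$, and implied constants are absolute.**

For a vertex $w$, to be chosen later, put $V=[n]-w$ and $N=n-1$. Define
$$\mathcal M=\Big\{T\in\binom V{r-1}:T+w\notin\mathcal F\Big\},\qquad \mathcal H=\mathcal F\cap\binom Vr .$$
With $m=|\mathcal M|$ and $h=|\mathcal H|$, our assumption reads
$$h\ge m+\lfloor N/r\rfloor. \tag{1}$$

**Lemma 5.** Let $e,f\in\mathcal H$ be distinct, with $|e\cap f|=k+1\ge1$. For each of the $\binom{n-2r+k}k$ sets $B\subseteq V\setminus(e\cup f)$ of size $k$, at least one of $(e\setminus f)\cup B$ and $(f\setminus e)\cup B$ belongs to $\mathcal M$.

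*Proof.* Otherwise $\{e,(f\setminus e)\cup B+w\}$ and $\{f,(e\setminus f)\cup B+w\}$ are two disjoint pairs of edges with the same union. ∎

A family is *linear* if any two of its members share at most one vertex.

**Lemma 6.** If $\mathcal L\subseteq\mathcal H$ is linear and exactly $m'$ members of $\mathcal M$ lie inside edges of $\mathcal L$, then $r|\mathcal L|\le N+m'$. If $\mathcal H$ itself is linear, then $\mathcal F$ is (C1) or (C2).

*Proof.* The $r|\mathcal L|$ sets $e-x$, for $x\in e\in\mathcal L$, are distinct. By Lemma 5, for each $x$ at most one of them lies outside $\mathcal M$. This proves the inequality.

If $\mathcal H$ is linear, (1) now gives $(r-1)m\le N-r\lfloor N/r\rfloor\le r-1$. If $m=0$, then $\mathcal H$ is a matching by Lemma 5, and we have (C1).

If $m=1$, then $rh=N+1=n$ and the count above is tight. So the unique $T\in\mathcal M$ lies in an edge $e=T+x$ of $\mathcal H$. Moreover, every $v\in V$ lies in exactly one $f\in\mathcal H$ with $f-v\ne T$. Hence $\mathcal H\setminus\{e\}$ is a perfect matching of $V\setminus T$, and we have (C2). ∎

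It remains to find a vertex $w$ for which $\mathcal H$ is linear.

## 3. The range $2r<n<r^3$

Put $s=n-2r$. The family $\mathcal F$ has at most $\binom n{2r}$ disjoint pairs. By (DT), we can choose $w$ so that
$$m\le C_0\,\frac ns\,\frac{\binom n{2r}}{\binom{n-r-1}{r-1}}\le\frac{C_0n^2}r\prod_{i=1}^s\frac{2r-1+i}{r-1+i}. \tag{2}$$

**The case $s=1$.** Here $N=2r$ and $m=O(r)$. Each $e\in\mathcal H$ gives $r$ sets $V\setminus(e+x)$, with $x\in V\setminus e$. Two edges have at most one such set in common. For each $x$, at most one of these sets lies outside $\mathcal M$, because $[n]-x$ is the union of at most one disjoint pair. Therefore
$$tr-\binom t2\le m+2r\qquad\text{for all }0\le t\le h.$$
Taking $t$ to be a large constant shows that $h=O(1)$. Then $m=O(1)$ by (1), and taking $t=3$ shows that $h\le2$. Now (1) gives $m=0$, so $\mathcal H$ is a matching.

From now on, assume $s\ge2$.

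**Lemma 7.** Any two edges of $\mathcal H$ share fewer than $r/3$ vertices.

*Proof.* Suppose the largest intersection has size $k+1\ge r/3$. Lemma 5 gives $m\ge\binom{s+k}k$. Every $(k+2)$-set lies in at most one edge of $\mathcal H$, so
$$m\le h\le\binom N{k+2}\Big/\binom r{k+2}\le n^2\binom Nk\Big/\binom rk .$$
Define
$$x_i=\frac{(k+i)(r-1+i)}{i(2r-1+i)},\qquad y_i=\frac{(s+i)(r-k+i)}{i(N-k+i)}.$$
Comparing the lower bound on $m$ with the two upper bounds gives
$$\prod_{i=1}^sx_i\le\frac{C_0n^2}r\le C_0r^5,\qquad \prod_{i=1}^ky_i\le n^2\le r^6. \tag{3}$$
We have $x_i\ge r/(6i)$. Expanding the products shows that
$$x_i\ge1\iff i(r-k)\le k(r-1),\qquad y_i\ge1\iff i(r-1)\le s(r-k).$$

*Case 1: $s(r-k)\le k(r-1)$.* All of $x_1,\dots,x_s$ are at least $1$. If $s\ge6$, their product is $\Omega(r^6)$. If $2\le s\le5$, it is $\Omega(r^2)$, whereas $n^2/r=O(r)$. Both contradict (3).

In the remaining cases $s(r-k)>k(r-1)$. Then $s>k\ge r/4$, so $n\le9s$.

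*Case 2: $r-k\ge\sqrt r$.* For $i\le k$ we have $y_i\ge1$ and $y_i\ge s(r-k)/(in)\ge\sqrt r/(9i)$. The first thirteen factors give $\prod y_i=\Omega(r^{13/2})$, contradicting (3).

*Case 3: $r-k<\sqrt r$.* We have $x_i\ge2$ for $i\le r/12$. For every $i$ we have $x_i\ge\frac{r-1+k+i}{2r-1+i}$, and this last fraction is at most $1$. Telescoping gives
$$\prod_{i=1}^sx_i\ge2^{\lfloor r/12\rfloor}\prod_{i=1}^s\frac{r-1+k+i}{2r-1+i}\ge2^{\lfloor r/12\rfloor}n^{-(r-k)}\ge2^{\lfloor r/12\rfloor}r^{-3\sqrt r}.$$
This again contradicts (3). ∎

Say that $T\in\mathcal M$ is *near* $e\in\mathcal H$ if $|T\cap e|>2r/3$. By Lemma 7, each $T$ is near at most one edge. Let $\mathcal L$ consist of the edges near which there is at most one member of $\mathcal M$.

Suppose two edges share $k+1\ge2$ vertices. Lemmas 5 and 7 give at least $\binom{s+k}k\ge3$ members of $\mathcal M$, each near one of the two edges. Thus $\mathcal L$ is linear.

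Let $g=|\mathcal H\setminus\mathcal L|$, and let $m'$ be as in Lemma 6. Then $m\ge m'+2g$, so
$$h\le g+\lfloor N/r\rfloor+m'\le m+\lfloor N/r\rfloor-g.$$
By (1), $g=0$. Hence $\mathcal H$ is linear.

## 4. The range $n\ge r^3$

### 4.1 Finding an almost full star

Write $x_+=\max(x,0)$.

**Lemma 8.** Let $Y,A_1,\dots,A_k\subseteq[n]$ be pairwise disjoint, with $|A_i|=r-2$. For a pair $P\subseteq Y$, let $I(P)=\{i:P\cup A_i\in\mathcal F\}$ and $d(P)=|I(P)|$. Then
$$\sum_P(d(P)-1)_+\le2k|Y|.$$

*Proof.* Put $c(P,Q)=|I(P)\cap I(Q)|$. If $P\ne Q$ and $c(P,Q)\ge2$, then $P$ and $Q$ intersect, since there is no $C(2,r-2)$. Write $P=yz$ and $Q=y'z$.

The vertex $z$ is determined by $(y,y')$. Indeed, given another such vertex $z'$, choose distinct indices $i\in I(yz)\cap I(y'z)$ and $j\in I(yz')\cap I(y'z')$. Then $\{y\},\{y'\},A_i+z,A_j+z'$ give a $C(1,r-1)$. So at most $2|Y|^2$ ordered pairs $(P,Q)$, including those with $P=Q$, have $c(P,Q)\ge2$.

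For $i\ne j$, let $x_{ij}=\sum_{P:\,i,j\in I(P)}1/d(P)$. Summing over ordered pairs,
$$\sum_{i\ne j}x_{ij}=\sum_P(d(P)-1)_+,\qquad \sum_{i\ne j}x_{ij}^2=\sum_{c(P,Q)\ge2}\frac{c(P,Q)(c(P,Q)-1)}{d(P)d(Q)}\le2|Y|^2.$$
The lemma follows by Cauchy–Schwarz. ∎

**Lemma 9.** Some vertex has degree $(1-o(1))\binom{n-1}{r-1}$.

*Proof.* Put $q=r-2$, $\ell=\lceil n/\sqrt r\rceil$ and $k=\lfloor(n-\ell)/q\rfloor=(1+o(1))n/r$. Choose disjoint sets $Y,A_1,\dots,A_k$ uniformly at random, with $|Y|=\ell$ and $|A_i|=q$. Then choose a uniform pair $P\subseteq Y$, and let $D=d(P)$.

Lemma 8 gives $\mathbb E(D-1)_+\le4k/(\ell-1)=o(1)$. Also $\mathbb ED=k|\mathcal F|/\binom nr\ge1-o(1)$. Hence
$$\mathbb E|D-1|=2\,\mathbb E(D-1)_++1-\mathbb ED=o(1).$$
By Markov's inequality, there is $\theta=o(1)$ such that all but $\theta\binom n2$ pairs $P$ satisfy $\mathbb E\big[|D-1|\,\big|\,P\big]\le\theta$. Call these pairs *good*.

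Condition on a good pair $P$, and let $L\subseteq\binom{[n]\setminus P}q$ be its link. The $A_i$ are now uniformly random disjoint $q$-sets in $[n]\setminus P$. Since $\mathbb ED=1+o(1)$,
$$|L|=\frac{1+o(1)}k\binom{n-2}q=(1+o(1))\binom{n-3}{q-1}.$$
As $q^2=o(n)$, we also have
$$\mathbb E[D(D-1)(D-2)]\le k^3|L|^3\Big/\binom{n-2-2q}q^3=O(1).$$
Thus $\mathbb ED^3=O(1)$. By Cauchy–Schwarz,
$$\mathbb E[D(D-1)]\le\big(\mathbb E(D-1)_+\cdot\mathbb ED^3\big)^{1/2}=o(1).$$
The number of disjoint pairs in $L$ is therefore
$$o(k^{-2})\binom{n-2}q\binom{n-2-q}q=o(1)\binom{n-3}{q-1}\binom{n-3-q}{q-1}.$$
By (DT), $P$ lies in a triple of degree at least $(1-\theta')\binom{n-3}{r-3}$, where $\theta'=o(1)$ does not depend on $P$. Call triples of at least this degree *full*.

Two full triples have a common link of size $(1-o(1))\binom n{r-3}$. By (EKR), this link contains two disjoint sets. Since there is no $C(3,r-3)$, the full triples form an intersecting family.

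There are at least $(1-\theta)\binom n2/3>9n$ full triples, so by (I) they have a common vertex $w$. For every good pair $P\not\ni w$, the triple $P+w$ is full. Consequently
$$\binom{r-1}2\deg(w)\ge(1-o(1))\binom{n-1}2\binom{n-3}{r-3}=(1-o(1))\binom{r-1}2\binom{n-1}{r-1}.\qquad∎$$

### 4.2 The exact step

Take $w$ from Lemma 9, so that $\varepsilon:=m/\binom N{r-1}=o(1)$.

**Lemma 10.** The family $\mathcal H$ can be made linear by deleting $O(m/r)$ edges.

*Proof.* Let $\mathbf T$ be uniform in $\binom V{r-1}$, and put $\varepsilon(S)=\Pr(\mathbf T\in\mathcal M\mid S\subseteq\mathbf T)$. Call a set $S\subseteq V$ with $1\le|S|\le r-1$ *bad* if $\varepsilon(S)\ge1/3$.

In Lemma 5, the sets $(e\setminus f)\cup B$ make up a $1-O(r^2/n)\ge2/3$ fraction of the $(r-1)$-subsets of $V$ containing $e\setminus f$. The same holds for $f\setminus e$. Hence
$$\text{if distinct }e,f\in\mathcal H\text{ intersect, then }e\setminus f\text{ or }f\setminus e\text{ is bad.} \tag{4}$$

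*A second-moment estimate.* Suppose $Z$ counts how many of some events $E_i$ occur. Suppose an event $E$ satisfies $\Pr(E\mid E_i)\ge c$ for all $i$, and $\Pr(E)\le c^2/2$. If $\mathbb EZ^2\le\lambda\mathbb EZ+(\mathbb EZ)^2$, then
$$\mathbb EZ\le2\lambda\Pr(E)/c^2. \tag{5}$$
This follows from $(c\,\mathbb EZ)^2\le(\mathbb E[Z1_E])^2\le\Pr(E)\,\mathbb EZ^2$.

We apply (5) with $E=\{\mathbf T\in\mathcal M\}$ and events of the form $\{S\subseteq\mathbf T\}$. Such events are negatively correlated for disjoint sets $S$. In particular, $\lambda=1$ works for singletons.

Let $U=\{x:\varepsilon(\{x\})\ge1/18\}$. By (5),
$$\sum_{T\in\binom V{r-1}}|T\cap U|\le648m. \tag{6}$$

Let $Q$ be the graph of bad pairs in $V\setminus U$. For $x\notin U$, condition on $x\in\mathbf T$ and apply (5) to the neighbours of $x$, with $c=1/3$. This gives $\deg_Q(x)\frac{r-2}{N-1}\le18\,\varepsilon(\{x\})\le1$.

So, given that one edge of $Q$ lies in $\mathbf T$, the expected number of adjacent edges of $Q$ in $\mathbf T$ is at most $2$. We may therefore apply (5) to $Q$ with $\lambda=3$:
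$$\sum_{T\in\binom V{r-1}}e(Q[T])\le54m. \tag{7}$$

*Edges meeting $U$ or containing a bad pair.* By (4), the sets $e-x$ with $e\in\mathcal H$ and $x\in e\setminus U$ are all distinct. We use this in the first and third of the following counts.

* An edge with $|e\cap U|=i\in[1,r-1]$ accounts for $i(r-i)\ge r-1$ in the sum (6). So there are $O(m/r)$ such edges.
* By (F), at most $\frac72\binom{|U|}{r-1}$ edges lie inside $U$. This is $O(m/r)$, since (6) gives $(r-1)\binom{|U|}{r-1}\le648m$.
* An edge avoiding $U$ and containing a bad pair accounts for at least $r-2$ in (7). So there are $O(m/r)$ such edges.

*Larger bad sets.* For $2\le t\le r-2$, let $\mathcal H_t$ consist of the edges of $\mathcal H$ that avoid $U$ and contain no bad set of size at most $t$. We have shown that $|\mathcal H\setminus\mathcal H_2|=O(m/r)$. By (4), two edges of $\mathcal H_t$ share at most $r-t-1$ vertices. In particular, $\mathcal H_{r-2}$ is linear.

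Fix $3\le t\le r-2$. By Markov's inequality there are at most $3\varepsilon\binom Nt$ bad $t$-sets. Each edge of $\mathcal H_{t-1}\setminus\mathcal H_t$ contains one. Also, each $(r-t+1)$-set lies in at most one edge of $\mathcal H_{t-1}$.

If $2t>r$, this gives $|\mathcal H_{t-1}\setminus\mathcal H_t|\le3\varepsilon\binom Nt$.

If $2t\le r$, count pairs $S\subset S'$ in which $S$ is a bad $t$-set and $|S'|=r-t+1$. We obtain
$$\binom{r-t}{t-1}|\mathcal H_{t-1}\setminus\mathcal H_t|\le3\varepsilon\binom N{r-t+1}\binom{r-t+1}t,$$
so $|\mathcal H_{t-1}\setminus\mathcal H_t|\le r\varepsilon\binom N{r-t+1}$.

Summing over $t$,
$$|\mathcal H_2\setminus\mathcal H_{r-2}|\le(r+3)\,\varepsilon\sum_{i\le r-2}\binom Ni=O(r^2m/N)=O(m/r).\qquad∎$$

Lemmas 6 and 10 give $h\le N/r+O(m/r)$. Together with (1), this yields $m\le1+O(m/r)$, so $m\le1$. The number of edges deleted in Lemma 10 is then $O(1/r)$, hence zero. Thus $\mathcal H$ is linear, and Theorem 1 is proved. ∎

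## 5. Proof of Theorem 3

The full star gives the lower bound. For the upper bound, fix $a<b$ with $b\ge3$, and put $s=b-a$. Let $\mathcal F\subseteq\binom{[n]}r$ contain no $C(a,b)$.

Fix a sufficiently small $\eta>0$; in particular, $a\eta\le1/2$. In this section $n\to\infty$, and constants in $O(\cdot)$ depend only on $a,b$. We show that $|\mathcal F|\le(1+O(\eta))\binom n{r-1}$ for large $n$.

### 5.1 The structure of common links

Call a set $K$ with $1\le|K|\le b$ *dense* if it lies in at least $\eta^2n^{r-|K|}$ edges. We claim that there are no $g=\lceil2/\eta^2\rceil$ pairwise disjoint dense sets of the same size $t$.

Otherwise, by inclusion–exclusion, two of them, $K$ and $K'$, have a common link of size at least $n^{r-t}/g^2$. By (E), this link contains a complete $(r-t)$-partite hypergraph with parts $\{z_i,z_i'\}$. The sets $\{z_1,\dots,z_a\}$ and $K\cup\{z_i:i>a\}$, together with their primed versions, give a $C(a,b)$.

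Hence some set $W$, of size bounded independently of $n$, meets all dense sets. Delete the $o(n^{r-1})$ edges with at least two vertices in $W$, and keep the name $\mathcal F$.

For an ordered pair $(A,A')$ of disjoint $a$-sets, the family
$$\mathcal I(A,A')=\Big\{B\in\binom{[n]}b:A\cup B,\ A'\cup B\in\mathcal F\Big\}$$
is intersecting.

**Lemma 11.** We can declare some members of each $\mathcal I(A,A')$ *exceptional*, with $O(\eta n^{2a+b-2})$ declarations in total, so that each $(A,A')$ is assigned one of two types.

* **Star type.** There is a vertex $\rho$ that lies in every non-exceptional member.
* **Triangle type.** Here $s=1$, only $O(\eta n^{b-2})$ members are exceptional, and there is a triple $\tau$ with the following property. Every non-exceptional $B$ has $|B\cap\tau|=2$. If such a $B$ avoids $W$, then for each $x\in A$ the set $B+x$ lies in at most $\eta\binom n{a-1}$ edges.

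*Proof.* If $\mathcal I=\mathcal I(A,A')$ is empty or has a common vertex, assign star type with no exceptions. Otherwise (I) applies, so $|\mathcal I|=O(n^{b-2})$. If $A$ meets $W$, declare all members exceptional and assign star type. This makes $o(n^{2a+b-2})$ declarations.

Now let $A$ avoid $W$. Call a pair *heavy* if it lies in at least $\eta n^{b-2}$ members of $\mathcal I$. By (I), at most $b^2\eta n^{b-2}$ members contain no heavy pair. Declare these exceptional.

Two disjoint heavy pairs would extend greedily to disjoint members of $\mathcal I$, since any triple lies in only $O(n^{b-3})$ members. So either all heavy pairs contain a common vertex, and we assign star type, or they form a triangle $\tau$.

Suppose they form a triangle. If $s\ge2$, then $A\cup P$ is dense for each pair $P\subset\tau$. This forces $|\tau\cap W|\ge2$, which is impossible after our deletion. So $s=1$.

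Declare the $O(n^{b-3})$ members containing $\tau$ exceptional. Finally, consider the remaining members $B$ that avoid $W$ and for which some $B+x$, with $x\in A$, lies in more than $\eta\binom n{a-1}$ edges. The triple $(B\cap\tau)+x$ avoids $W$, so it lies in fewer than $\eta^2n^{r-3}$ edges. There are at most $3a$ such triples. Double counting shows that there are $O(\eta n^{b-2})$ such members $B$. Declare them exceptional too. ∎

### 5.2 Weights

Put $p=1/\binom n{a-1}$. For an $a$-graph $\mathcal J$ on $[n]$ and $A\in\mathcal J$, define
$$\mu(\mathcal J)=p|\mathcal J|,\qquad \mu(\mathcal J;A)=p\,|\{A'\in\mathcal J:A'\cap A=\emptyset\}|,$$
$$\beta(\mathcal J;A)=\max\Big\{\frac1{\mu(\mathcal J)},\ \frac1{1+\mu(\mathcal J;A)}\Big\}.$$
Writing $\pi_z=p\deg_{\mathcal J}(z)\le1$, we have
$$\mu(\mathcal J)\le\mu(\mathcal J;A)+\sum_{z\in A}\pi_z\le\mu(\mathcal J;A)+a. \tag{8}$$

**Lemma 12.** Uniformly in $\mathcal J$, we have $p\sum_{A\in\mathcal J}\beta(\mathcal J;A)\le1+o(1)$.

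*Proof.* Let $\mu=\mu(\mathcal J)$. If $\mu\le1$, then $\beta=1/\mu$. If $\mu\ge n^{1/4}$, then $\beta\le1/(\mu-a)$ by (8). Both cases give the claim.

Otherwise $\beta\le1$, and at most $an^{3/8}$ vertices have $\pi_z>n^{-1/8}$. The sets containing two such vertices contribute $O(n^{-1/4})$. For every other set, (8) gives $\beta\le1/(\mu-an^{-1/8})$. ∎

Let $\mathcal N(B)$ denote the link of a $b$-set $B$ in $\mathcal F$. A *path* is a triple $(A,B,A')$ with $B\in\mathcal I(A,A')$. For a path, put $D=\mu(\mathcal N(B);A)>0$, and give it weight
$$\psi=\frac{\big(1-\beta(\mathcal N(B);A)\big)_+}D.$$
As an exception, set $\psi=0$ if $B$ meets $W$ and $D<11$. In all cases,
$$\psi\le\frac1{1+D}. \tag{9}$$

Let $\Psi=p^2\sum_{\text{paths}}\psi$. Without the exception, the paths with middle set $B$ would contribute at least
$$p\sum_{A\in\mathcal N(B)}\big(1-\beta(\mathcal N(B);A)\big)\ge\mu(\mathcal N(B))-1-o(1).$$
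Here we used Lemma 12, and the fact that $\beta\ge1$ when $A$ starts no such path. By (8), the exception affects only $o(n^b)$ sets $B$, each with $\mu(\mathcal N(B))\le a+11$. Therefore
$$\Psi\ge p\binom ra|\mathcal F|-(1+o(1))\binom nb. \tag{10}$$

### 5.3 Costs and incomes

A *cherry* $\kappa=(R,A,Z,A')$ is a path $(A,B,A')$ together with a partition $B=R\cup Z$, where $|R|=s$ and $|Z|=a$. It inherits $D$ and $\psi$ from the path. Put
$$\mathcal J_\kappa=\Big\{Z'\in\binom{[n]}a:R\cup Z'\in\mathcal I(A,A')\Big\},\qquad u(\kappa)=\mu(\mathcal J_\kappa;Z).$$
We assign costs and incomes as follows.

* A *star cherry* has $(A,A')$ of star type, $B$ non-exceptional, and $\rho\in R$. Its cost is $\psi$ and its income is $\beta(\mathcal J_\kappa;Z)$.
* A *triangle cherry* has $(A,A')$ of triangle type, $B$ non-exceptional, and $R\subset\tau$. Its cost is $\psi/2$ and its income is $1/(2(2+u(\kappa)))$.
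* All other cherries are *idle*, with cost and income zero.

A non-exceptional path gives either $\binom{b-1}{s-1}$ star cherries or, when $s=1$, two triangle cherries. Hence
$$\binom{b-1}{s-1}\Psi\le p^2\sum_\kappa\operatorname{cost}(\kappa)+O(\eta n^b). \tag{11}$$

By Lemma 12, a pair $(A,A')$ of star type has total income at most $(1+o(1))\binom n{s-1}/p$.

Consider a pair of triangle type, with $\tau=\{x,y,z\}$. Let $t_{xy}$ be $p$ times the number of non-exceptional members with $B\cap\tau=\{x,y\}$, and define $t_{xz},t_{yz}$ similarly. Each is at most $1$, since $b-2=a-1$. Let $t$ be their sum.

Take a triangle cherry with $R=\{x\}$ and $y\in Z$. A non-exceptional member $R\cup Z'$ with $Z'\cap Z=\emptyset$ must contain $\{x,z\}$. Conversely, only $O(n^{b-3})$ members containing $\{x,z\}$ meet $Z$. Thus
$$t_{xz}-o(1)\le u(\kappa)\le1+O(\eta). \tag{12}$$
In particular, $2+u(\kappa)\ge(1-o(1))t$. The pair has $2t/p$ triangle cherries, so its total income is at most $(1+o(1))/p$.

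Summing over pairs of both types,
$$p^2\sum_\kappa\operatorname{income}(\kappa)\le(1+o(1))\,p\binom na^2\binom n{s-1}=(1+o(1))\binom{b-1}{s-1}\frac ba\binom nb. \tag{13}$$

### 5.4 Income covers cost

Let $\sigma(\kappa)$ be income minus cost.

**Lemma 13.** $\sum_\kappa\sigma(\kappa)\ge-O(\eta n^{2a+b-2})$.

*Proof.* First consider a triangle cherry. If $B$ meets $W$, then $\psi\le1/12$. If $B$ avoids $W$, Lemma 11 and (8) give $\mu(\mathcal N(B))\le D+a\eta$. In that case,
$$\psi\le\frac{(D+a\eta-1)_+}{D^2}\le\frac{(D-1)_+}{D^2}+O(\eta)\le\frac14+O(\eta). \tag{14}$$
By (12), the income is at least $1/6-O(\eta)$. So every triangle cherry has $\sigma\ge0$. A star cherry with $u(\kappa)=0$ also has $\sigma\ge0$, since its income is at least $1$.

A *square* is a cherry $\kappa=(R,A,Z,A')$ together with a set $Z'\in\mathcal J_\kappa$ disjoint from $Z$. Each cherry extends to exactly $u(\kappa)/p$ squares. The *mirror* of this square is the cherry $\kappa'=(R,Z,A,Z')$ together with $A'$. Taking mirrors is an involution on squares.

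For a square, write $u=u(\kappa)$ and $v=u(\kappa')$. Both are positive. Discarding the cherries that extend to no square, we get
$$\sum_\kappa\sigma(\kappa)\ge\frac p2\sum_{\text{squares}}X,\qquad X=\frac{\sigma(\kappa)}u+\frac{\sigma(\kappa')}v. \tag{15}$$
Since $\mathcal J_{\kappa'}\subseteq\mathcal N(R\cup Z)$, we have $D(\kappa)\ge v$. Likewise $D(\kappa')\ge u$. So if $\kappa'$ is a star cherry, (9) gives
$$\sigma(\kappa')\ge\frac1{1+v}-\frac1{1+u}. \tag{16}$$

If neither cherry is a star cherry, then $X\ge0$. By symmetry, it remains to consider squares in which $\kappa'$ is a star cherry.

*Case 1: $\kappa$ is a star cherry.* By (16) and its mirror image,
$$X\ge\Big(\frac1u-\frac1v\Big)\Big(\frac1{1+u}-\frac1{1+v}\Big)\ge0.$$

*Case 2: $\kappa$ is idle.* One of $R\cup Z$ and $R\cup Z'$ is exceptional for $(A,A')$. Otherwise their intersection $R$ would contain $\rho$ or a vertex of $\tau$, and $\kappa$ would not be idle. By (16) and (8),
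$$X\ge-\frac1{1+u}\ge-\frac a{p|\mathcal J_\kappa|}.$$
For fixed $(R,A,A')$, each exceptional member occurs in at most $2|\mathcal J_\kappa|$ such squares. By Lemma 11, this case contributes at least $-O(\eta n^{2a+b-2})$ to (15).

*Case 3: $\kappa$ is a triangle cherry.* There are $O(n^{2a+b-2})$ triangle cherries, and each extends to $u/p$ squares. It therefore suffices to prove $uX\ge-O(\eta)$. We may assume $\sigma(\kappa')<0$, so $v>u$ by (16).

Suppose first that $B$ meets $W$. Then $\sigma(\kappa)\ge\frac16-\frac1{24}-O(\eta)=\frac18-O(\eta)$. Using (16) and $(1+u)(1+v)\ge(\sqrt u+\sqrt v)^2$,
$$-\frac uv\,\sigma(\kappa')\le\frac{u(v-u)}{v(1+u)(1+v)}\le\frac{\sqrt u\,(\sqrt v-\sqrt u)}{2v}\le\frac18.$$
Hence $uX\ge-O(\eta)$.

Suppose now that $B$ avoids $W$. Since $\mathcal J_{\kappa'}\subseteq\mathcal N(B)$, Lemma 11 and (8) give $\mu(\mathcal J_{\kappa'})\le v+a\eta$. Therefore
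$$\sigma(\kappa')\ge\frac1{v+a\eta}-\frac1{1+u}.$$
As $\sigma(\kappa')<0$, we have $v>1/2$. Put $\xi=\min(1/v,1/2)$. The function $x\mapsto x\big(x-\frac1{1+u}\big)$ is increasing for $x\ge1/2$, so
$$\frac uv\,\sigma(\kappa')\ge u\xi\Big(\xi-\frac1{1+u}\Big)-O(\eta).$$
Also, (14) and $D(\kappa)\ge v$ give $\psi(\kappa)\le\xi-\xi^2+O(\eta)$. Combining these bounds,
$$2uX\ge\frac1{2+u}-\frac{1+3u}{1+u}\,\xi+(1+2u)\xi^2-O(\eta).$$
The minimum of this quadratic over all real $\xi$ is
$$\frac1{2+u}-\frac{(1+3u)^2}{4(1+u)^2(1+2u)}=\frac{(1-u)(2+5u+u^2)}{4(2+u)(1+u)^2(1+2u)}.$$
By (12), this is at least $-O(\eta)$. ∎

Lemma 13, (11) and (13) give $\Psi\le\big(\frac ba+O(\eta)\big)\binom nb$. By (10),
$$|\mathcal F|\le\Big(\frac ra+O(\eta)\Big)\frac{\binom nb\binom n{a-1}}{\binom ra}=(1+O(\eta))\binom n{r-1}.$$
Since $\eta$ can be arbitrarily small, Theorem 3 follows. ∎
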